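# The Mukai Inequality for Monotone Symplectic Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caviedes Castro, Pabiniak and Sabatini asked whether the Mukai inequality $b_2(\iota-1)\le n$ holds for closed monotone symplectic $2n$-manifolds. We show that the answer is no for every $n\ge 6$, and we prove a sharp inequality that holds on all of these manifolds. The classes carrying a nonzero two-pointed descendant invariant have a Zariski closure which is a finite union of affine subspaces, and its dimension $r$ satisfies $r(\iota-1)\le n$. No integrable complex structure, positivity of invariants or group action is assumed. When the quantum connection is completely reducible we show that $r=b_2$, so the original inequality holds. This includes the case where the small quantum cohomology is semisimple and generated by $H^2$.

**Contents**

1. Introduction
   - 1.1. The rank of a monotone manifold
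   - 1.2. The Mukai conjecture and the symplectic question
2. The Difference Module
   - 2.1. Preliminaries and notations
   - 2.2. Linearity
   - 2.3. Reduction modulo $p$
   - 2.4. Algebraic independence
   - 2.5. A trace formula
3. Applications
   - 3.1. Completely reducible connections
   - 3.2. Two point constraints
   - 3.3. Twistor spaces
   - 3.4. Concluding remarks

## 1. Introduction

### 1.1. The rank of a monotone manifold

Section 2 studies the quantum connection as a system of difference equations and proves the main inequality. Section 3 gives cases where the original inequality follows, and cases where it fails. We begin with an outline.

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Assume that it is *monotone*, meaning $c_1(M)=[\omega]$. Let $\Gamma$ be $H_2(M;\mathbf Z)$ modulo torsion. For $\beta\ne0$, the genus 0 Gromov–Witten invariants define an operator $A_\beta$ on even cohomology by
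$$(A_\beta a,b)=\langle a,b\rangle_\beta .$$
It lowers complex degree by $c_1(\beta)-1$. Put
$$\iota=\min\{c_1(\beta):A_\beta\ne0\}.$$
This is at least the index of $M$, that is, the divisibility of $c_1$. It is also at least the smallest Chern number of a nonconstant $J$-holomorphic sphere, for any compatible $J$. So a bound on $\iota$ bounds these numbers too. If all $A_\beta$ vanish we put $\iota=\infty$, with the convention $0\cdot\infty=0$.

Let $\Sigma\subset\Gamma$ consist of $0$ and the classes $\beta$ for which some descendant invariant $\langle a,\tau_kb\rangle_\beta$ of even classes is nonzero. We call the dimension $r(M)$ of the Zariski closure of $\Sigma$ the *rank* of $M$. We bound it in three steps.

1. (Linearity) The quantum connection gives recursions in $\beta$. A growth estimate shows that the closure of $\Sigma$ is a union of affine subspaces.
2. (Reduction) Modulo a large prime, quantum Steenrod operations turn a polynomial relation among divisor classes into a relation among covariant derivatives. Such a relation is incompatible with the recursions along a top-dimensional subspace. Hence $r(M)$ divisor classes are algebraically independent in quantum cohomology.
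3. (Trace) Algebraic independence forces a product of $r(M)$ operators $A_\beta$ to be nonzero. Such a product cannot lower degree by more than $n$.

### 1.2. The Mukai conjecture and the symplectic question

Mukai [Mu] conjectured that a Fano $n$-fold of index $k$ satisfies $b_2(k-1)\le n$. After work of Wiśniewski [W], Bonavero, Casagrande, Debarre and Druel [BCDD] extended the conjecture to the pseudoindex. OpenAI [O] recently proved this generalized conjecture using quantum cohomology. That proof rests on lower bounds for point descendants, which come from free rational curves on an algebraic variety.

Caviedes Castro, Pabiniak and Sabatini [CPS] asked whether the two inequalities hold for closed monotone symplectic manifolds, and approached the question through Hilbert polynomials. Holmes [H] proved the generalized inequality for Hamiltonian GKM spaces that have a special vertex or large pseudoindex. Our main theorem has no such restriction.

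**Theorem 1.1.** *Let $M$ be a closed monotone symplectic $2n$-manifold, and let $r=r(M)$. The Zariski closure of $\Sigma$ is a finite union of affine subspaces. There are linearly independent classes $\beta_1,\dots,\beta_r$ with $A_{\beta_1}\cdots A_{\beta_r}\neq0$. In particular*
$$r\,(\iota-1)\ \le\ \sum_{j=1}^r\big(c_1(\beta_j)-1\big)\ \le\ n .$$

**Theorem 1.2.** *If the quantum connection of $M$ is completely reducible, then $r(M)=b_2(M)$, and hence $b_2(M)(\iota-1)\le n$. The hypothesis holds if, at one value of the Novikov variables, the even small quantum cohomology is semisimple and generated by $H^2$.*

In general the rank cannot be replaced by $b_2$.

**Theorem 1.3.** *For every $n\ge6$ there are closed monotone symplectic $2n$-manifolds with even index and arbitrarily large $b_2$. So the question of [CPS] has a negative answer, for both the index and the pseudoindex.*

The manifolds in Theorem 1.3 are built from those of Reznikov [R] and Fine–Panov [FP]. Konstantis, Sabatini and Zoller [KSZ] observed that these have unbounded volume. What we add is the count of the index and of $b_2$.

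Several ideas in the proof of Theorem 1.1 come from elsewhere. Step 3 follows the strategy of [O], and we include a proof. Step 1 is an elementary case of the theory of algebraic Mellin transforms of Loeser–Sabbah [LS]. The comparison of quantum Steenrod operations with $p$-curvature is due to Lee [L], and we adapt to several variables the nilpotence argument of Chen [C]. The new point is Theorem 2.6. It derives algebraic independence from the mere nonvanishing of invariants, with no information on their signs or sizes.

## 2. The Difference Module

### 2.1. Preliminaries and notations

Put $\rho=b_2(M)$ and $V=H^{\rm even}(M;\mathbf Q)$. We grade $V=V^0\oplus\dots\oplus V^n$ by half the cohomological degree. Let $V_{\mathbf Z}\subset V$ be the integral lattice, and let $(\,,)$ be the Poincaré pairing. The monomial $q^\beta\in\mathbf Z[\Gamma]$ has degree $c_1(\beta)$.

The small quantum product $*$ is a graded, commutative and associative product on $V_{\mathbf Z}[\Gamma]$; see [MS]. For $D\in H^2$, write $N_D$ for cup product with $D$, and put $\partial_Dq^\beta=(D\cdot\beta)q^\beta$. By the divisor axiom, quantum multiplication by $D$ is
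$$M_D=N_D+\sum_{c_1(\beta)>0}(D\cdot\beta)\,q^\beta A_\beta .$$
The sum is finite, and all the operators in it are self-adjoint.

Let $k$ be a field of characteristic 0, and let $z\in k^\times$. The *quantum connection* consists of the commuting operators
$$\nabla_D=z\partial_D+M_D\qquad\text{on}\qquad \mathcal M=V\otimes k[\Gamma].$$
*Unless stated otherwise, $k=\mathbf Q$ and $z=1$.*

There is a unique series $S=1+\sum_{c_1(\beta)>0}q^\beta S_\beta$, with finitely many terms of each degree, such that
$$(z\partial_D+N_D)\circ S=S\circ\nabla_D\qquad\text{for all }D. \tag{2.1}$$
Indeed, for $D=c_1$ this equation determines $S_\beta$ by induction on $c_1(\beta)$, because $zc_1(\beta)+\operatorname{ad}N_{c_1}$ is invertible. For any other $D$, the difference of the two sides is $k[\Gamma]$-linear, has no constant term, and solves the equation for $c_1$. It vanishes by the same induction.

By homogeneity, whether $S_\beta$ vanishes does not depend on $z$. The topological recursion relations give the familiar formula [G]
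$$(S_\beta a,b)=\sum_j z^{-j-1}\langle a,\tau_jb\rangle_\beta .$$
So the following definition agrees with the one in the Introduction. It uses only the quantum product.

**Definition 2.1.** *Put $\Sigma=\{\beta:S_\beta\ne0\}$, where $S_0=1$. The rank $r(M)$ is the dimension of the Zariski closure $\overline\Sigma$ of $\Sigma$ in the affine space $\Gamma\otimes\mathbf Q$.*

*Example 1.* For $\mathbf P^{m}$ we have $S_d(1)=\prod_{j=1}^d(H+jz)^{-m-1}$, so the rank is 1. The rank is additive in products. Thus $(\mathbf P^{\iota-1})^r$ gives equality in Theorem 1.1.

*Example 2.* On a Fano manifold of pseudoindex at least 2, the point descendant is positive on classes of free rational curves [O]. These classes contain a semigroup spanning $H_2$, so $r=b_2$. Theorem 1.1 then becomes the generalized Mukai inequality. We shall not use this example.

Choose a basis of $\Gamma$ with dual basis $D_1,\dots,D_\rho$, and write $\nabla_i,M_i,N_i$ for the corresponding operators. We make $\mathcal M$ a module over
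$$R=k[s_1,\dots,s_\rho]$$
by letting $s_i$ act as $\nabla_i$. The monomials act as shifts:
$$h(s-z\beta)\,q^\beta=q^\beta h(s),\qquad h\in R. \tag{2.2}$$

Each $\nabla_i$ moves exponents by a bounded amount. This gives the following estimate.

(G) *There is a constant $C$, depending only on $M$ and the basis, with this property. For any $v_1,\dots,v_l\in\mathcal M$ and all large $m$, the elements $s^aq^\beta v_j$ with $|a|,|\beta|\le m$ span a $k$-space of dimension at most $Cm^\rho$.*

**Lemma 2.2.** *Let $\mathfrak a\subset R$ be the annihilator of the finitely generated submodule $R\cdot V$. Then the zero set of $\mathfrak a$ is $z\overline\Sigma$.*

Proof: By (2.1), $h\in\mathfrak a$ if and only if $h(z\beta+N)S_\beta=0$ for all $\beta$, where $N=(N_1,\dots,N_\rho)$. The operator $h(z\beta+N)-h(z\beta)$ strictly raises degree. So every $h\in\mathfrak a$ vanishes on $z\Sigma$. Conversely, if $h$ vanishes on $z\Sigma$, then $h^{n+1}\in\mathfrak a$. $\square$

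By (2.2), every element of $\mathcal M$ is killed by a finite product of translates of $\mathfrak a$.

### 2.2. Linearity

**Lemma 2.3.** *Let $\mathfrak p$ be an associated prime of $\mathcal M$, and let $\Gamma_{\mathfrak p}\subset\Gamma$ be its stabilizer under the translations $s\mapsto s-z\beta$. Then the zero set of $\mathfrak p$ over $\bar k$ is a finite union of translates of $\Gamma_{\mathfrak p}\otimes\bar k$.*

Proof: Let $e=\dim R/\mathfrak p$ and $e'=\operatorname{rank}\Gamma_{\mathfrak p}$. The zero set is invariant under the Zariski closure of $z\Gamma_{\mathfrak p}$, which is $\Gamma_{\mathfrak p}\otimes\bar k$. So it is enough to show $e\le e'$.

Take $v\in\mathcal M$ with annihilator $\mathfrak p$. Take a subgroup $\Gamma'$ of rank $\rho-e'$ that meets $\Gamma_{\mathfrak p}$ trivially. The elements $q^\beta v$, $\beta\in\Gamma'$, have distinct prime annihilators of the same dimension. Hence the sum of the modules $R\,q^\beta v$ is direct.

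It follows that the elements $s^aq^\beta v$ with $\beta\in\Gamma'$ and $|a|,|\beta|\le m$ span a space of dimension at least $c\,m^{e+\rho-e'}$, for some $c>0$. Now (G) gives $e\le e'$. $\square$

**Corollary 2.4.** *Every irreducible component of $\overline\Sigma$ has the form $\beta_0+\Gamma_0\otimes\mathbf Q$, where $\beta_0\in\Sigma$ and $\Gamma_0\subset\Gamma$ is a saturated subgroup.*

Proof: The minimal primes over $\mathfrak a$ are associated primes of $R\cdot V$. By Lemma 2.3, each component is therefore a union of Galois conjugate translates of a rational subspace. It contains a point of $\Sigma$, so there is only one translate. $\square$

### 2.3. Reduction modulo $p$

Let $p$ be an odd prime that does not divide the order of the torsion of $H^*(M;\mathbf Z)$. Let $t$ be a variable of degree 1. In this subsection $\nabla_D=t\partial_D+M_D$ acts on
$$\mathcal M_p=(V_{\mathbf Z}/p)[\Gamma][t].$$

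We use the quantum Steenrod operations of Seidel–Wilkins [SW], which build on work of Fukaya and Wilkins. Restrict them to even cohomology and set the odd equivariant parameter to zero. For each $b\in(V_{\mathbf Z}/p)[\Gamma]$ we obtain an $\mathbf F_p[\Gamma][t]$-linear endomorphism $Q_b$ of $\mathcal M_p$. These have the following properties.

- (i) $Q_{b+b'}=Q_b+Q_{b'}$, $\ Q_{q^\beta b}=q^{p\beta}Q_b$, and $Q_bQ_{b'}=Q_{b*b'}$.
- (ii) $Q_b$ commutes with every $\nabla_D$.
- (iii) For an integral class $D\in H^2$, the operator $Q_D$ is homogeneous of degree $p$. Its $q^0$ term is the classical Steenrod power $N_D^p-t^{p-1}N_D$, and its other terms have $c_1(\beta)>0$. At $t=0$ it equals $M_D^p$.

**Lemma 2.5.** *Suppose $f\in\mathbf Z[x_1,\dots,x_r]$ is nonzero and $f(M_1,\dots,M_r)=0$. Then for every large $p$ there is $F\in\mathbf Z[s_1,\dots,s_r]$, not divisible by $p$, such that for $z=1$*
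$$F\cdot V_{\mathbf Z}[\Gamma]\subset p\,V_{\mathbf Z}[\Gamma].$$

Proof: Put $\psi_i=\nabla_i^p-t^{p-1}\nabla_i$. The polynomial $x^p-t^{p-1}x$ is invariant under $x\mapsto x+t$. So by (2.2), $\psi_i$ is $\mathbf F_p[\Gamma][t]$-linear. It commutes with every $\nabla_D$, and it has all the properties listed for $Q_{D_i}$ in (iii). Hence
$$\Theta_i:=\psi_i-Q_{D_i}=\sum_{c_1(\beta)>0}q^\beta\,\Theta_{i,\beta}(t)$$
commutes with every $\nabla_D$ and is divisible by $t$.

We claim that $\Theta_i$ is nilpotent. Suppose it is nonzero, and choose $\beta$ with $\Theta_{i,\beta}\ne0$ and $c_1(\beta)$ minimal. The coefficient of $q^\beta$ in $[\nabla_{c_1},\Theta_i]=0$ reads
$$\big(t\,c_1(\beta)+\operatorname{ad}N_{c_1}\big)\Theta_{i,\beta}=0 .$$
Since $\operatorname{ad}N_{c_1}$ is nilpotent, $p$ divides $c_1(\beta)$. So every monomial $q^\gamma t^j$ in $\Theta_i$ has degree at least $p+1$. But $\Theta_i$ has degree $p$. It therefore strictly lowers cohomological degree, which proves the claim.

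By (i) and (ii), the operators $\psi_i$ and $Q_{D_j}$ all commute. The polynomial $f$ has no constant term, for degree reasons. Since $f(D_1,\dots,D_r)=0$ in quantum cohomology, (i) gives $f(Q_{D_1},\dots,Q_{D_r})=0$. Hence $f(\psi_1,\dots,\psi_r)^m=0$ for some $m$. Set $t=1$ and take
$$F=f(s_1^p-s_1,\dots,s_r^p-s_r)^m .$$
This is nonzero modulo $p$ whenever $f$ is. $\square$

### 2.4. Algebraic independence

**Theorem 2.6.** *Let $r=r(M)$. There are integral classes $D_1,\dots,D_r\in H^2$ such that $M_1,\dots,M_r$ satisfy no nonzero polynomial relation over $\mathbf Q$.*

Proof: Take a component $\beta_0+\Gamma_0\otimes\mathbf Q$ of $\overline\Sigma$ of dimension $r$. Write $\Gamma=\Gamma_0\oplus\Gamma_1$, and choose a basis of $\Gamma$ whose first $r$ members span $\Gamma_0$ and whose other members span $\Gamma_1$. The ideal of the component is
$$\mathfrak p=(s_i-D_i\cdot\beta_0:\ i>r).$$
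Put
$$K=\mathbf Q(s_1,\dots,s_r),\qquad \mathcal M_K=K\otimes_{\mathbf Q[s_1,\dots,s_r]}\mathcal M .$$
By (2.2), $\Gamma$ acts semilinearly on $\mathcal M_K$, and $\Gamma_1$ acts $K$-linearly.

Since $\dim R/\mathfrak a=r$, every element of $\mathcal M_K$ is killed by an ideal of finite codimension in $K[s_{r+1},\dots,s_\rho]$. So $\mathcal M_K$ is the direct sum of its primary components. Let $P$ be the component at $\mathfrak p$, and let $\pi:\mathcal M\to P$ be the projection. We need three facts.

(A) *The map $\pi$ commutes with $R$ and with $\Gamma_0$, and $\pi(V)\ne0$.* The group $\Gamma_0$ fixes $\mathfrak p$, and $\mathfrak p$ lies in the support of $R\cdot V$ by Lemma 2.2.

(B) *We have $\pi(q^\beta V)=0$ for all but finitely many $\beta\in\Gamma_1$.* The translates of $\mathfrak p$ under $\Gamma_1$ are distinct, and the image of $V$ lies in finitely many primary components.

(C) *The dimension of $P$ over $K$ is finite.* Take $l$ elements of $P$ that are independent over $K$. After clearing denominators, they are the images in $\mathcal M_K$ of elements $v_1,\dots,v_l\in\mathcal M$. The subspaces $q^\beta P$, $\beta\in\Gamma_1$, are distinct primary components. So the elements
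$$s_1^{a_1}\cdots s_r^{a_r}q^\beta v_j,\qquad \beta\in\Gamma_1,$$
are independent over $\mathbf Q$. At least $c\,l\,m^\rho$ of them have $|a|,|\beta|\le m$, where $c>0$ does not depend on $l$. By (G), $l$ is bounded.

By (A) we can choose $v\in V_{\mathbf Z}$ with $\pi(v)\ne0$. By (C) we can extend $\pi(v)$ to a finite $K$-basis of $P$. In this basis, consider

- the matrices of $q^{\pm\gamma}$, for $\gamma$ in a basis of $\Gamma_0$;
- the coordinates of $\pi(q^\beta u)$, for $\beta\in\Gamma_1$ and $u$ in a basis of $V_{\mathbf Z}$.

By (B), only finitely many elements of $K$ occur. For large $p$ they all lie in the local ring
$$\mathcal O=\mathbf Z[s_1,\dots,s_r]_{(p)} .$$
This ring is preserved by integer translations of the $s_i$. Hence all elements of $\pi(V_{\mathbf Z}[\Gamma])$ have coordinates in $\mathcal O$.

Now suppose that $M_1,\dots,M_r$ satisfy a relation, and let $F$ be given by Lemma 2.5. Then $Fv=pw$ for some $w\in V_{\mathbf Z}[\Gamma]$. Apply $\pi$ and take the coordinate along $\pi(v)$. We get $F\in p\,\mathcal O$, so $p$ divides $F$. This is a contradiction. $\square$

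### 2.5. A trace formula

Let $L$ be an algebraic closure of the fraction field of $\mathbf Q[\Gamma]$. The derivations $\partial_D$ extend to $L$, and they span its derivations over $\mathbf Q$. Let $\lambda^1,\dots,\lambda^d\in L^r$ be the joint eigenvalues of $M_1,\dots,M_r$, listed with multiplicity. Introduce anticommuting variables $\varepsilon_1,\dots,\varepsilon_r$, and put $\mu=\sum_iM_i\varepsilon_i$.

**Lemma 2.7.** *For any derivations $\delta_1,\dots,\delta_r$ of $L$ and any $h\in L[x_1,\dots,x_r]$,*
$$\operatorname{tr}\big(h(M_1,\dots,M_r)\,\delta_1\mu\cdots\delta_r\mu\big)=\sum_{a}h(\lambda^a)\det(\delta_j\lambda^a_i)\ \varepsilon_1\cdots\varepsilon_r .$$

Proof: The $M_i$ commute, so $\mu^2=0$. Differentiating, we see that each $\delta_j\mu$ anticommutes with $\mu$. Write $h$ for $h(M_1,\dots,M_r)$.

For matrices $X_j$ that are linear in $\varepsilon$ and anticommute with $\mu$, put
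$$\Phi(X_1,\dots,X_r)=\operatorname{tr}(hX_1\cdots X_r).$$
We claim that $\Phi$ vanishes if $X_j=\mu Y-Y\mu$ for some $j$ and some matrix $Y$ over $L$. Let $B=hX_1\cdots Y\cdots X_r$, with $Y$ in position $j$. Moving $\mu$ to the two ends gives
$$\Phi=(-1)^{j-1}\operatorname{tr}(\mu B)-(-1)^{r-j}\operatorname{tr}(B\mu).$$
This is zero, because $\operatorname{tr}(\mu B)=(-1)^{r-1}\operatorname{tr}(B\mu)$.

Choose $g$ over $L$ such that $\mu'=g^{-1}\mu g$ is upper triangular. Then
$$g^{-1}(\delta_j\mu)g=\delta_j\mu'+[g^{-1}\delta_jg,\ \mu'] .$$
By the claim, applied to $\mu'$, the commutators do not contribute to the trace. The remaining matrices are upper triangular, and their diagonals give the formula. $\square$

*Proof of Theorem 1.1.* The first assertion is Corollary 2.4. For the rest we may assume $r>0$.

Take $D_1,\dots,D_r$ as in Theorem 2.6. Some joint eigenvalue $\lambda$ has algebraically independent coordinates. Otherwise a nonzero rational polynomial would vanish at every $\lambda^a$, and a power of it would vanish at $(M_1,\dots,M_r)$.

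By the Jacobian criterion, there are $E_1,\dots,E_r\in H^2$ with $\det(\partial_{E_j}\lambda_i)\ne0$. Choose $h$ equal to 1 at $\lambda$ and to 0 at the other joint eigenvalues. Lemma 2.7 then shows that
$$\partial_{E_1}\mu\cdots\partial_{E_r}\mu=\sum_{\beta_1,\dots,\beta_r}q^{\beta_1+\dots+\beta_r}\Big(\prod_jE_j\cdot\beta_j\Big)\det(D_i\cdot\beta_j)\,A_{\beta_1}\cdots A_{\beta_r}\ \varepsilon_1\cdots\varepsilon_r$$
is nonzero. So $A_{\beta_1}\cdots A_{\beta_r}\ne0$ for some linearly independent $\beta_j$. This product lowers degree by $\sum_j(c_1(\beta_j)-1)$, and the degrees in $V$ lie between $0$ and $n$. $\square$

## 3. Applications

### 3.1. Completely reducible connections

*In this subsection $k=\mathbf C(z)$, where $z$ is a variable.* Let $k(\Gamma)$ be the fraction field of $k[\Gamma]$. We call the quantum connection *completely reducible* if every $\nabla$-stable subspace of $V\otimes k(\Gamma)$ has a $\nabla$-stable complement. Theorem 1.2 follows from the next two statements and Theorem 1.1.

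**Theorem 3.1.** *If the quantum connection is completely reducible, then $r(M)=\rho$.*

Proof: Suppose $r(M)<\rho$. By Lemma 2.2, $\mathcal M$ is a torsion $R$-module.

Let $W\subset V\otimes k(\Gamma)$ be an irreducible $\nabla$-stable subspace. Then $W\cap\mathcal M$ is nonzero, so it has an associated prime $\mathfrak p\ne0$. By Lemma 2.3 there is a nonzero integral class $D$ vanishing on $\Gamma_{\mathfrak p}$, and the corresponding linear function takes finitely many values on the zero set of $\mathfrak p$. So there is an irreducible $h\in k[x]$ for which
$$U=\{u\in W\cap\mathcal M:\ h(\nabla_D)u=0\}$$
is nonzero. The space $U$ is stable under all the $\nabla_i$. Since $W$ is irreducible, $U$ spans $W$ over $k(\Gamma)$.

Let $u\in U$, and write $Su=\sum_\beta q^\beta y_\beta$. By (2.1),
$$h(z\,D\cdot\beta+N_D)\,y_\beta=0 .$$
The roots of $h$ are simple. So the operator on the left is either invertible, or $N_D$ times an invertible operator. In both cases $D\cup y_\beta=0$. Since $D\ne0$, the $V^0$-component of $y_\beta$ vanishes.

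By complete reducibility, $V\otimes k(\Gamma)$ is therefore spanned by elements $u\in\mathcal M$ for which $Su$ has no $V^0$-component. Clearing denominators, we find a nonzero $\varphi\in k[\Gamma]$ such that $\varphi\,S(1)$ has no $V^0$-component. But the $V^0$-component of $S(1)$ is a series with leading term 1. This is a contradiction. $\square$

**Lemma 3.2.** *Suppose that $(V\otimes\mathbf C,*)$ is semisimple and generated by $H^2$ at some point of $\operatorname{Hom}(\Gamma,\mathbf C^*)$. Then the quantum connection is completely reducible.*

Proof: A general $M_D$ has distinct eigenvalues at the given point, hence also over $\mathbf C(\Gamma)$. Since $M_D$ is self-adjoint, its eigenvectors are mutually orthogonal and none is isotropic. So the pairing is nondegenerate on every $M_D$-stable subspace of $V\otimes\mathbf C(\Gamma)$.

Let $W\subset V\otimes k(\Gamma)$ be $\nabla$-stable. Choose a basis $w_j(z)$ of $W$ that is regular at $z=0$, with the vectors $w_j(0)$ independent. Setting $z=0$ in $\nabla_Dw_j$ shows that the span of the $w_j(0)$ is $M_D$-stable. So the matrix $\big(w_i(-z),w_j(z)\big)$ is invertible.

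It follows that
$$W^\perp=\{u:\ (u(-z),w(z))=0\text{ for all }w\in W\}$$
is a complement to $W$. It is $\nabla$-stable, because for every $E\in H^2$,
$$z\partial_E\big(u(-z),w(z)\big)=-\big((\nabla_Eu)(-z),w(z)\big)+\big(u(-z),(\nabla_Ew)(z)\big).\qquad\square$$

### 3.2. Two point constraints

Wiśniewski [W] proved that a Fano manifold with $b_2\ge2$ satisfies $2(\iota-1)\le n$. For this bound, one nonzero invariant through two points is enough.

**Theorem 3.3.** *Let $M$ be closed and monotone, with $b_2\ge2$. If $\langle\tau_a\mathrm{pt},\tau_b\mathrm{pt}\rangle_\beta\ne0$ for some $a,b,\beta$, then $2(\iota-1)\le n$.*

Proof: Two-pointed descendants are the matrix coefficients of $(S(w)S(z)^*-1)/(z+w)$; see [G]. By (2.1), these are matrix coefficients of polynomials in the $N_D$ and the $A_\beta$. So there is a word $T$ in these operators such that $T(\mathrm{pt})$ has a nonzero $V^0$-component.

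Suppose $2(\iota-1)>n$. Then $A_\beta A_\gamma=0$ for all $\beta,\gamma$. The coefficient of $q^\beta$ in $[M_D,M_E]=0$ becomes
$$(E\cdot\beta)[N_D,A_\beta]=(D\cdot\beta)[N_E,A_\beta].$$
So $N_D$ commutes with $A_\beta$ whenever $D\cdot\beta=0$.

If $\beta$ and $\gamma$ are independent, every class in $H^2$ is the sum of one vanishing on $\beta$ and one vanishing on $\gamma$. Hence $A_\gamma N_{E_1}\cdots N_{E_l}A_\beta=0$ for all $E_1,\dots,E_l$. So the classes that occur in $T$ are all proportional.

Since $b_2\ge2$, some $D\ne0$ vanishes on these classes. Then $N_D$ commutes with $T$. By Poincaré duality, $\mathrm{pt}=D\cup y$ for some $y$. Thus $T(\mathrm{pt})=D\cup T(y)$ has no $V^0$-component, a contradiction. $\square$

### 3.3. Twistor spaces

Let $Y$ be a closed oriented hyperbolic $2m$-manifold, with $m\ge3$. Its twistor space $Z\to Y$ is the bundle of orthogonal complex structures on $TY$ that induce the given orientation. The fiber is $SO(2m)/U(m)$, and $Z$ has real dimension $m(m+1)$. Let $H\to Z$ be the pull-back of $TY$ with its tautological complex structure.

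By [R] and [FP], $Z$ has a symplectic form whose class is a positive multiple of $x$, and
$$c_1(Z)=(m-2)\,x .$$
Here $x=\pm c_1(H)$, with the sign depending on conventions. So $Z$ is monotone after rescaling the form.

**Lemma 3.4.** *For each $m\ge3$ there are closed spin hyperbolic $2m$-manifolds with arbitrarily large $b_2$.*

Proof: By Millson–Raghunathan [MR], there is a closed oriented arithmetic hyperbolic $2m$-manifold $Y_0$ with $b_2(Y_0)\ne0$. We recall the standard argument that $b_2$ is unbounded on its finite covers.

Suppose it is bounded. Then the harmonic 2-forms on all finite covers, lifted to hyperbolic space, form a nonzero finite-dimensional space $\mathcal H$. This space is invariant under the commensurator of $\pi_1(Y_0)$. The commensurator is dense in $G=SO_0(2m,1)$, because $Y_0$ is arithmetic. So $G$ acts on $\mathcal H$, and it preserves the supremum norm. A bounded finite-dimensional representation of $G$ is trivial. But hyperbolic space of dimension greater than 2 has no nonzero invariant 2-form. This is a contradiction.

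By Deligne–Sullivan [DS], [Su], every closed hyperbolic manifold has a finite cover that is stably parallelizable, and hence spin. Passing to a finite cover does not decrease $b_2$. $\square$

*Proof of Theorem 1.3.* Take $Y$ as in Lemma 3.4. Modulo 2, the class $c_1(H)$ is the pull-back of $w_2(Y)=0$. So $c_1(Z)$ is divisible by $2m-4$.

The fiber of $Z\to Y$ is simply connected. By the Serre spectral sequence, $H^2(Y;\mathbf Q)\to H^2(Z;\mathbf Q)$ is injective. So $b_2(Z)$ can be arbitrarily large.

For $m=3$, the manifold $Z$ has real dimension 12 and even index. For any $n\ge6$, the product $Z\times(\mathbf P^1)^{n-6}$ is monotone, has even index, and has $b_2\ge b_2(Y)$. Both inequalities fail as soon as $b_2(Y)>n$. $\square$

### 3.4. Concluding remarks

The twistor spaces show why the rank is the right quantity. Their spherical classes span a line, so their rank is at most 1, however large $b_2$ is. For $n\ge7$ our counterexamples also carry nontrivial Hamiltonian circle actions.

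We have not classified the cases of equality in Theorem 1.1. We also do not know whether $r(M)=b_2(M)$ for every simply connected monotone manifold, or for every symplectically rationally connected one. By Theorem 1.1, the Mukai inequality for such a manifold would follow from the nonvanishing of two-pointed invariants on a Zariski dense set of classes.
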